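\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\GG}{\mathfrak G}
\newcommand{\gp}{\mathfrak p}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Torsors over Laurent polynomial rings]{Torsors over Laurent polynomial rings with Dedekind and regular coefficients}
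\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a semilocal Dedekind domain of characteristic zero, with arbitrary residue fields, and let $\GG$ be any reductive group scheme over $A[t_1^{\pm1},\dots,t_n^{\pm1}]$. We show that toral $\GG$-torsors are in bijection with unramified generic torsors, and also with torsors over $A((t_1))\dots((t_n))$. Chernousov, Gille and Pianzola proved this when $A$ is a field and $\GG$ has a maximal torus. For loop torsors, the second bijection holds over every Dedekind domain of characteristic zero, and its injectivity over every ring. Over a regular semilocal domain of characteristic zero, the first bijection holds for all $n$ as soon as it holds for $n=0$.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

From a Lie algebra graded by $(\Z/m\Z)^n$ one builds a multiloop algebra, which is a twisted form of the given algebra over a ring of Laurent polynomials. The role of these algebras in infinite dimensional Lie theory led Gille and Pianzola to the notion of a loop torsor \cite{GP}. A grading makes sense over any ring of coefficients, whether or not $m$ is invertible there. One may therefore ask how much of the theory survives over rings such as $\Z$ or $\Z_p$.

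For a commutative ring $A$ put
$$R_n=A[t_1^{\pm1},\dots,t_n^{\pm1}],\qquad \Lambda_n=A((t_1))\dots((t_n)).$$
If $A$ is a domain, $k$ and $K_n$ denote the fraction fields of $A$ and $R_n$. Let $\GG$ be a smooth affine $R_n$-group. A $\GG$-torsor $E$ is \emph{toral} if the twisted group ${}^E\GG$ has a maximal torus. A class in $H^1(K_n,\GG)$ is \emph{unramified} if it extends to the localization of $R_n$ at each prime of height one.

Suppose that $A=k$ is a field of characteristic zero. The main theorem of Chernousov, Gille and Pianzola \cite[th.~1.2]{CGP3} gives bijections
$$H^1_{toral}(R_n,\GG)\xrightarrow{\ \sim\ }H^1(K_n,\GG)_{unr}\xrightarrow{\ \sim\ }H^1(\Lambda_n,\GG)$$
if $\GG$ is reductive with a maximal torus, or is a loop twist of a linear algebraic $k$-group. The bijectivity of the composite is the acyclicity theorem of \cite{CGP1,GP,CGP2}. Stavrova \cite{St} then showed that generically trivial torsors are trivial when $\GG$ is reductive and all its simple factors are isotropic. Tame loop torsors have been studied over fields of positive characteristic, and on normal crossing complements in henselian regular local schemes \cite{CGP4,Gi}.

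We replace the field by a ring. No tameness condition is imposed at the residue characteristics, and no maximal torus is required. Loop groups and loop torsors over rings are defined in \S\ref{loop}. Loop groups may be disconnected, but we take their identity components to be reductive. Fields count as Dedekind domains.

\begin{theorem}\label{main}
Let $A$ be a semilocal Dedekind domain of characteristic zero. Let $\GG$ be an $R_n$-group which is

\smallskip
{\rm (i)} reductive, or

{\rm (ii)} a loop group.

\smallskip\noindent
Then base change gives bijections
$$H^1(K_n,\GG)_{unr}\xleftarrow{\ \sim\ }H^1_{toral}(R_n,\GG)\xrightarrow{\ \sim\ }H^1(\Lambda_n,\GG).$$
In case {\rm (ii)} the toral torsors are exactly the loop torsors.
\end{theorem}

If $A$ is not semilocal, even a constant group may have no maximal torus, and loop torsors take the place of toral ones.

\begin{theorem}\label{global}
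Let $\GG$ be a loop group over $R_n$.

\smallskip\noindent
{\rm (1)} For every ring $A$, the map $H^1_{loop}(R_n,\GG)\to H^1(\Lambda_n,\GG)$ is injective.

\smallskip\noindent
{\rm (2)} It is bijective if $A$ is a Dedekind domain of characteristic zero.

\smallskip\noindent
{\rm (3)} If $A$ is a regular domain of characteristic zero and dimension $\le2$, the map $H^1_{loop}(R_n,\GG)\to H^1(K_n,\GG)_{unr}$ is surjective.
\end{theorem}

Assertion (2) fails in dimension two (\S\ref{counter}), and Artin--Schreier covers show that (2) and (3) fail in characteristic $p$. For the first bijection of Theorem~\ref{main}, on the other hand, the only possible obstruction in higher dimension occurs for $n=0$.

\begin{theorem}\label{regular}
For a regular semilocal domain $A$ of characteristic zero, the following are equivalent.

\smallskip\noindent
{\rm (P)} The map $H^1(A,H)\to H^1(k,H)_{unr}$ is bijective for every reductive $A$-group $H$.

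\smallskip\noindent
{\rm (P$'$)} The map $H^1_{toral}(R_n,\GG)\to H^1(K_n,\GG)_{unr}$ is bijective for every $n\ge0$ and every $\GG$ as in Theorem~\ref{main}.

\smallskip\noindent
Both hold if $\dim A\le 2$ and $A$ is flat and geometrically regular over a Dedekind domain.
\end{theorem}

Condition (P) is the conjunction of the Grothendieck--Serre conjecture and of the purity conjecture of Colliot-Th\'el\`ene and Sansuc for $A$. We prove no new case of it, so in dimension $\geq3$ Theorem~\ref{regular} is only a reduction. An unconditional description of the unramified classes, in all dimensions, is given in Theorem~\ref{normal}.

The method is to work on the cover $u_i^m=t_i$ as a torsor under the flat group scheme $\mu_m^n$. Ramification is removed in characteristic zero. Equivariant torsors are then extended across the remaining points, one variable at a time, by purity on regular surfaces. For finite groups this is the mechanism of Abhyankar's lemma. We also use the substitution $t_i\mapsto t_is_i^m$, which is Stavrova's ``diagonal argument'' \cite[\S4]{St}. The theorem of \cite{CGP3} for constant groups is an input to Lemma~\ref{field}.

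Section~\ref{sec_equiv} deals with equivariant torsors. Theorem~\ref{global} is proved in Sections~\ref{sec_acyc} and~\ref{sec_unr}, and the other two theorems in Section~\ref{sec_proof}. Section~\ref{sec_appl} contains a decomposition of $H^1(R_n,\GG)$, a finiteness theorem over rings of integers, and two examples.

\section{Equivariant torsors}\label{sec_equiv}

\subsection{Some terminology}\label{term}
Cohomology is fppf cohomology, and reductive groups have connected fibres. We call a group scheme $G$ \emph{admissible} if it is an extension of a finite \'etale group by a reductive group $G^0$. For two $G$-torsors $X,X'$, the scheme $\Isom(X,X')$ is a torsor under the admissible group ${}^XG=\Aut(X)$.

Let $D$ be a diagonalizable group of finite type. An action of $D$ on an affine scheme is a grading of its coordinate ring. Suppose that $D$ acts compatibly on $\Spec C$ and on a $C$-group $G$. An \emph{equivariant torsor} is a $G$-torsor with a compatible action satisfying $d(xg)=d(x)d(g)$. The action on the base is trivial unless one is specified. We use the following standard consequences of the linear reductivity of $D$.

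\smallskip
(a) If $D$ acts on a smooth affine $C$-scheme $Y$, and trivially on $C$, the fixed locus $Y^D$ is smooth. If $G$ is admissible, $(G^D)^0$ is reductive and $G^D/(G^D)^0$ is separated and \'etale. See \cite[A.8.10, A.8.12]{CoGP} and \cite[prop.~3.1.3]{Co}.

\smallskip
(b) If $D$ acts compatibly on $C$ and on a smooth affine $C$-scheme $Y$, and $I\subset C$ is a homogeneous ideal, an invariant section of $Y$ modulo $I^r$ ($r\ge1$) lifts to one modulo $I^{r+1}$. In particular, let $D$ be finite, acting on an admissible $B$-group and, through a character, on a variable $u$. Then an equivariant torsor over $B[[u]]$ is isomorphic to the base change of its fibre at $u=0$.

\subsection{Loop torsors}\label{loop}
Let $m\geq1$. Put $\bmu=\mu_m^n$ and $\T=\Spec A[u_1^{\pm1},\dots,u_n^{\pm1}]$, where $u_i^m=t_i$. Then $\T$ is a $\bmu$-torsor over $R_n$. For an affine $A$-scheme $Y$ with an action of $\bmu$ we set
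$$L(Y)=(Y\times_A\T)/\bmu .$$
This is an affine $R_n$-scheme whose sections are the equivariant maps $\T\to Y$. It does not change when $m$ is replaced by a multiple $m'$, with $\mu_{m'}^n$ acting through its quotient $\bmu$.

A \emph{loop group} is a group $\GG=L(G)$, where $G$ is a given admissible $A$-group with an action of $\bmu$. By descent, $\GG$-torsors over an $R_n$-algebra $C$ are the same as $\bmu$-equivariant $G$-torsors over $\T\times_{R_n}C$. A \emph{loop torsor} is a torsor $L(X)$, where $X$ is a $\mu_{m'}^n$-equivariant $G$-torsor over $A$ for some multiple $m'$ of $m$. We have
$${}^{L(X)}\GG=L({}^XG),\qquad \Isom(L(X),L(X'))=L(\Isom(X,X')),$$
so that these notions are stable under twisting. For a constant group over a field of characteristic zero they agree with those of \cite{GP}, since then $\pi_1(R_n)=\varprojlim\mu_m^n(\bar k)\rtimes{\rm Gal}(\bar k/k)$.

Let $\sigma:R_n\to R_n[s_1^{\pm1},\dots,s_n^{\pm1}]$ be the $A$-algebra map $t_i\mapsto t_is_i^m$. The substitution $u_i\mapsto u_is_i$ gives an isomorphism, functorial in $Y$,
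\begin{equation}\label{diag}
\sigma^*L(Y)\cong L(Y)\times_{R_n}R_n[s_1^{\pm1},\dots,s_n^{\pm1}].
\end{equation}
Applied term by term, $\sigma$ extends to $\hat\sigma:\Lambda_n\to R_n((s_1))\dots((s_n))$.

\begin{lemma}\label{extend}
Let $G$ be an admissible group over a regular domain $C$ of dimension $\le2$.

\smallskip\noindent
{\rm (1)} A torsor over an open set $U$ containing all points of codimension $\le1$ extends uniquely to $C$.

\smallskip\noindent
{\rm (2)} Let $E$ be a torsor over $C[1/f]$, where $f\ne0$. For each prime $\gp$ minimal over $f$, let $E_\gp$ be a torsor over $C_\gp$ or over its completion, identified with $E$ after inverting $f$. Then these data come from a torsor over $C$.

\smallskip\noindent
If a diagonalizable group acts compatibly on all the data, it acts on the extension.
\end{lemma}

\begin{proof}
(1) Restriction to $U$ is fully faithful because torsors are affine. The question is thus \'etale local on $C$. By Zariski--Nagata purity we may then assume that the torsor reduces to $G^0$, and \cite[th.~6.13]{CTS1} applies.

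(2) Formal gluing \cite[lemma 2.2.11]{BC} and spreading out give a torsor over an open set as in (1).

By flatness, the coordinate ring of the extension is, in case (1), the ring of functions on the torsor over $U$. In case (2) it consists of the functions on $E$ which are regular on every $E_\gp$. In both cases it inherits the grading.
\end{proof}

The next lemma is the Cartan decomposition for equivariant torsors. Its proof follows the method of Alper, Halpern-Leistner and Heinloth \cite{AHH}.

\begin{lemma}\label{cartan}
Let $O$ be a complete DVR with uniformizer $\pi$ and fraction field $F$. Let a finite diagonalizable group $D$ act on an admissible $O$-group $G$, and let $X$ be an equivariant torsor. Every $x\in X^D(F)$ is of the form $e\,\lambda(\pi)$, with $e\in X^D(O)$ and $\lambda:\mathbf G_{m,O}\to G^D$ a homomorphism.
\end{lemma}

\begin{proof}
The ring $C=O[a,b]/(ab-\pi)$ is regular of dimension two. Let $\Gm$ act on it by $z(a,b)=(za,z^{-1}b)$, and trivially on $G$ and $X$. Put $D'=\Gm\times D$. Glue $G_{C[1/a]}$ to $X_{C[1/b]}$ by $1\mapsto x$. Lemma~\ref{extend} gives a $D'$-equivariant torsor $\cE$ over $C$.

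The fibre of $\cE$ at $\mathfrak n=(a,b)$ lifts to a $D'$-equivariant torsor $Y$ over $O$. Indeed, the underlying torsor lifts since $G$ is smooth. An equivariant structure on it is a splitting of an extension of $D'$ by the smooth affine group $\Aut(Y)$. Splittings lift infinitesimally because $H^2(D',-)=0$, and they algebraize by \cite[IX.7.1]{SGA3}.

By \S\ref{term}(b) there are compatible equivariant isomorphisms $Y_C\cong\cE$ modulo all $\mathfrak n^r$. Each graded piece of $C$ is free of rank one over $O$, and is the limit of the corresponding pieces of the rings $C/\mathfrak n^r$. Hence $Y_C\cong\cE$ equivariantly.

Restriction to the point $(a,b)=(\pi,1)$ identifies $Y$ with $X$. Thus $X$ acquires an action of $\Gm$ commuting with $G$ and $D$. The invariant section $1$ over $C[1/a]=O[a^{\pm1}]$ is $a\mapsto a\cdot e$ for some $e\in X^D(O)$, and its value at $a=\pi$ is $x$. Define $\lambda$ by $z\cdot e=e\lambda(z)$.
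\end{proof}

Taking $X=G$, we see that $G^D/(G^D)^0$ satisfies the valuative criterion of properness. So over a noetherian ring, $G^D$ is admissible whenever $G$ is.

\begin{lemma}\label{tori}
Let $A$ be a semilocal domain of characteristic zero. If a finite diagonalizable group $D$ acts on a reductive $A$-group $H$, then $H$ has a $D$-stable maximal torus.
\end{lemma}

\begin{proof}
We follow Borel and Mostow, and use induction on $\dim H+|D|$. We may assume that $H$ is adjoint and nontrivial. For $D=1$ see \cite[XIV.3.20 and its footnote]{SGA3}. Otherwise choose $\mu_\ell\subset D$ with $\ell$ prime, and put $H'=(H^{\mu_\ell})^0$. If $H'=H$, replace $D$ by $D/\mu_\ell$. If not, $H'$ has a $D$-stable maximal torus $T'$ by induction. An automorphism of finite order of a nonzero semisimple Lie algebra in characteristic zero has a nonzero fixed vector \cite{BM}, so $T'\ne1$. The centralizer of $T'$ in $H$ is then a proper $D$-stable reductive subgroup of maximal rank, and induction applies to it.
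\end{proof}

\section{Acyclicity}\label{sec_acyc}

\v Cesnavi\v cius \cite{Ce2} proved the following statement for semilocal rings, and for totally isotropic groups over any ring. We need it for possibly anisotropic groups over $R_n$. As in \cite{FP,CF}, we modify a torsor on the projective line so as to trivialize its closed fibre. The loops needed for this are obtained from the given trivialization.

\begin{proposition}\label{laurent}
Let $X$ be a torsor under an admissible group $G$ over a ring $B$. If $X(B((t)))\ne\emptyset$, then $X(B)\neq\emptyset$.
\end{proposition}

\begin{proof}
The finite \'etale scheme $X/G^0$ has the same points over $B$ and over $B((t))$ \cite[\S1]{Ce2}. So we may assume that $G$ is reductive. Formal gluing gives a torsor $E$ over $B[t]$, with fibre $X$ at $t=0$, and a section $g\in E(B[t^{\pm1}])$. It suffices to show that every torsor over $B[t]$ having such a section is extended from $B$, for then $X\cong E|_{t=1}$. By a limit argument and Quillen patching \cite[cor.~5.1.5]{Ce1}, we may assume that $B$ is noetherian and local, with residue field $\kappa$. We identify $E_{B[[t]]}$ with $X_{B[[t]]}$.

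Let $\Gamma$ be the image of $G(B((t)))\to G(\kappa((t)))$, and let $G_1$ be the kernel of $G(\kappa[[t]])\to G(\kappa)$. Elements of $G_1$ lift to $G(B[[t]])$, because $G$ is smooth and the maps
$$B[t]/t^{r+1}\to B[t]/t^r\times_{\kappa[t]/t^r}\kappa[t]/t^{r+1}\qquad(r\ge1)$$
are surjective with kernel of square zero. The same applies to $\Aut(X)$.

A cocharacter over $\kappa[[t]]$ is $G_1$-conjugate to its reduction, the transporter being smooth. By Lemma~\ref{cartan} the reduction of $g$ can therefore be written
$$\bar g=e\,\lambda(t)\,c,\qquad e\in X(\kappa[[t]]),\quad \lambda:\Gm\to G_\kappa,\quad c\in G_1 .$$
Let $e_0\in X(\kappa)$ be the value of $e$ at $t=0$. Lifting $c$ and the automorphism of $X$ which takes $e_0$ to $e$, we obtain $g'\in X(B((t)))$ with reduction $e_0\lambda(t)$. The element $\gamma\in G(B((t)))$ defined by $g'(t^2)=g'(t)\gamma$ reduces to $\lambda(t)$. Hence $\lambda(t)\in\Gamma$.

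Let $U^\pm\subset G_\kappa$ be the unipotent radicals of the parabolic subgroups attached to $\lambda^{\pm1}$. A power of $\lambda(t)$ conjugates any given element of $U^\pm(\kappa((t)))$ into $G_1$. So $U^\pm(\kappa((t)))\subset\Gamma$.

Since $c\in G_1$ lies in the open cell, $c=zu^-u^+$ with factors over $\kappa[[t]]$, where $z$ centralizes $\lambda$ and $u^\pm\in U^\pm$. The varieties $U^\pm$ are affine spaces. Choose $v^\pm\in U^\pm(\kappa[t])$ sufficiently close to $u^\pm$ in the $t$-adic topology, and put $p=\lambda(t)v^-v^+$. Then $\bar gp^{-1}$ is integral at $t=0$, so it belongs to $E(\kappa[t])$.

By the above $p(t^{-1})\in\Gamma$, which means that $p$ lifts to some $h\in G(B((t^{-1})))$. Glue $E$ to the trivial torsor over $B[[t^{-1}]]$ by means of $gh^{-1}$. The resulting torsor over $\mathbf P^1_B$ has the section $\bar gp^{-1}$ over $\mathbf P^1_\kappa$. A torsor over $\mathbf P^1_B$ with trivial closed fibre is extended from $B$ \cite[prop.~3.1]{CF}. Hence so is $E$.
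\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}\,{\rm (1)}]
By twisting, it suffices to show that a loop torsor $L(X)$ with a $\Lambda_n$-point is trivial. Applying $\hat\sigma$ and \eqref{diag}, we get a point of $L(X)$ with values in $R_n((s_1))\dots((s_n))$, for the obvious $R_n$-algebra structure. Now apply Proposition~\ref{laurent} $n$ times.
\end{proof}

We turn to surjectivity. An auxiliary finite diagonalizable group $D$ will record the variables already treated. For an admissible group $G$ over a domain, let $T$ be a maximal torus of the geometric generic fibre, with normalizer $N$, and put
$$w=|N/T|,\qquad d=|\GL_{\dim T}(\mathbb F_3)|,\qquad c(G)=wd .$$
The next lemma is an equivariant and uniform version of the surjectivity in \cite{CGP1}. Compare also the valuative criterion of \cite{BIS}.

\begin{lemma}\label{root}
Let $k$ be a field of characteristic zero, and let $\mu_m\times D$ act on an admissible $k$-group $G$. Every $D$-equivariant $L(G)$-torsor $E$ over $k((t))$ is isomorphic to $L(X)_{k((t))}$ for some $(\mu_{c(G)m}\times D)$-equivariant $G$-torsor $X$ over $k$.
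\end{lemma}

\begin{proof}
By Lemma~\ref{tori}, $G$ has a $(\mu_m\times D)$-stable maximal torus $T$, with normalizer $N$. The scheme of maximal tori of $\Aut(E)$ is $E/L(N)$, and by the same lemma it has a $D$-fixed rational point. So we may assume that $G=N$.

Replace $m$ by $wm$, and view $E$ as a $(\mu_m\times D)$-equivariant $G$-torsor over $k((u))$, where $u^m=t$. For a sufficiently large finite Galois extension $l/k$, the group $\mu_m\times D$ is constant over $l$, the torus $T_l$ is split, $G(l)$ meets all geometric components of $G$, and $E/T$ has an $l((u))$-point. By Hilbert's Theorem 90 there is $e\in E(l((u)))$.

The map $\nu\mapsto e\,\nu(u)$ identifies the cocharacter lattice $X_*(T)$ with $E(l((u)))/G(l[[u]])$. The finite group $\Gamma=(\mu_m\times D)(l)\rtimes{\rm Gal}(l/k)$ acts on this set. If $\gamma(e)=e\,\nu_\gamma(u)h_\gamma$ with $h_\gamma\in G(l[[u]])$, then $\gamma$ acts by the affine map
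$$\nu\longmapsto\nu_\gamma+h_\gamma\gamma(\nu)h_\gamma^{-1}.$$
The image of $\Gamma$ in the affine group is finite. It therefore embeds in $\GL(X_*(T))$, and by Minkowski's lemma its order divides $d$. The barycentre of an orbit is a fixed point in $\frac1dX_*(T)$.

Now replace $m$ by $dm$, and enlarge $l$ accordingly. This multiplies the $\nu_\gamma$ by $d$ and does not change the linear parts. So there is now a fixed point in $X_*(T)$, that is, a $\Gamma$-stable model of $E$ over $l[[u]]$. It descends to an equivariant torsor over $k[[u]]$, and we conclude by \S\ref{term}(b).
\end{proof}

\begin{proposition}\label{surj}
Let $A$ be a Dedekind domain of characteristic zero, and let $\mu_m^n\times D$ act on an admissible $A$-group $G$. Put $m'=c(G)m$. Every $D$-equivariant $L(G)$-torsor $E$ over $\Lambda_n$ is isomorphic to $L(X)_{\Lambda_n}$ for some $(\mu_{m'}^n\times D)$-equivariant $G$-torsor $X$ over $A$.
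\end{proposition}

\begin{proof}
We use induction on $n\geq 1$, allowing $A$ and $D$ to vary.

\smallskip\noindent
$n=1$: View $E$ as a $(\mu_{m'}\times D)$-equivariant torsor over $A((u))$, where $u^{m'}=t$. By Lemma~\ref{root}, $E_{k((u))}$ has an equivariant model over $k[[u]]$. The domain $A[[u]]$ is regular of dimension $\le2$, and $k[[u]]$ is its completed local ring at $(u)$. By Lemma~\ref{extend}, $E$ extends equivariantly to $A[[u]]$. By \S\ref{term}(b) the extension comes from $A$.

\smallskip\noindent
$n\ge2$: Every maximal ideal of $A[[t]]$ contains $t$, so $A((t))$ is a Dedekind domain. Hence so is $\Lambda_{n-1}$. Write $L=L''\circ L'$, where $L'$ is the loop construction in $t_1,\dots,t_{n-1}$ and $L''$ is the one in $t_n$. The case $n=1$ over $\Lambda_{n-1}$ gives $E\cong L''(E')_{\Lambda_n}$, where $E'$ is a $(\mu_{m'}\times D)$-equivariant $L'(G)$-torsor over $\Lambda_{n-1}$. Apply the induction hypothesis to $E'$, with $\mu_{m'}\times D$ in place of $D$.
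\end{proof}

The case $D=1$ completes the proof of Theorem~\ref{global}\,(2).

\section{Unramified classes}\label{sec_unr}

\begin{lemma}\label{field}
Let $A=k$ be a field of characteristic zero and let $\GG$ be a loop group. Every class $\alpha\in H^1(K_n,\GG)_{unr}$ comes from a loop torsor.
\end{lemma}

\begin{proof}
By Theorem~\ref{global}\,(2) and twisting, we may assume that $\alpha$ is trivial over $\Lambda_n$. The map $R_n\to K_n[s_1^{\pm1},\dots,s_n^{\pm1}]$ induced by $\sigma$ is flat, so $\sigma^*\alpha$ is unramified. By \eqref{diag} it is a class for the constant group $\GG_{K_n}$. Using $\hat\sigma$, we see that it is trivial over $K_n((s_1))\dots((s_n))$. Hence it is trivial, by \cite[th.~1.2]{CGP3} over the base field $K_n$. Since $K_n(s_1,\dots,s_n)$ is purely transcendental over the infinite field $\sigma(K_n)$, specialization shows that $\alpha$ is trivial.
\end{proof}

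Many equivariant torsors $X$ give the same loop torsor. The point of the next lemma is that good reduction passes to every one of them.

\begin{lemma}\label{good}
Let $O$ be a DVR with uniformizer $\pi$ and fraction field $k$, and put $O_n=O[t_1,\dots,t_n]_{(\pi)}$. Let $\bmu\times D$ act on an admissible $O$-group $G$, with $D$ finite diagonalizable. Let $X$ be an equivariant $G$-torsor over $k$. If $L(X)_{K_n}$ extends $D$-equivariantly to $O_n$, then $X$ extends equivariantly to $O$.
\end{lemma}

\begin{proof}
Let $n=1$. The given extension is a $(\mu_m\times D)$-equivariant torsor over $O[u]_{(\pi)}$, identified with $X$ over $k(u)$. By Lemma~\ref{extend} it glues with $X_{k[u]}$ to an equivariant torsor over $O[u]$. The fibre at $u=0$ extends $X$.

For $n\geq2$ write $L=L''\circ L'$ as before. The case $n=1$ over the DVR $O_{n-1}$ shows that $L'(X)_{K_{n-1}}$ extends $(\mu_m\times D)$-equivariantly to $O_{n-1}$. We conclude by induction.
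\end{proof}

Call an equivariant torsor over $k$ \emph{unramified} if it extends equivariantly to $A_\gp$ for each prime $\gp$ of height one.

\begin{theorem}\label{normal}
Let $A$ be a normal noetherian domain of characteristic zero and let $\GG=L(G)$ be a loop group. Then $H^1(K_n,\GG)_{unr}$ consists of the classes $L(X)_{K_n}$, where $X$ is an unramified $\mu_{m'}^n$-equivariant $G$-torsor over $k$ and $m'$ is a multiple of $m$.
\end{theorem}

\begin{proof}
A height one prime of $R_n$ either comes from $k[t_1^{\pm1},\dots,t_n^{\pm1}]$, or is of the form $\gp R_n$ with $\gp$ of height one. So the classes described are unramified. Conversely, an unramified class is of the form $L(X)_{K_n}$ by Lemma~\ref{field}, and $X$ is unramified by Lemma~\ref{good}.
\end{proof}

If $A$ is regular of dimension $\le2$, such an $X$ spreads out to some $A[1/f]$, and then extends to $A$ by Lemma~\ref{extend}. This proves Theorem~\ref{global}\,(3).

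\section{Proof of Theorems \ref{main} and \ref{regular}}\label{sec_proof}

In this section $A$ is a regular semilocal domain of characteristic zero. We write $R=R_n$ and $K=K_n$, where $n\geq0$.

\begin{lemma}\label{mult}
Let $M$ be an $R$-group of multiplicative type and of finite type. The map $H^2(R,M)\to H^2(K,M)$ is injective. If $M$ is a torus, so is $H^1(R,M)\to H^1(K,M)$.
\end{lemma}

\begin{proof}
We first show that $\Pic V=0$ for every connected finite \'etale cover $V$ of $\Spec R$. Let $\Spec A''$ be a component of the fibre of $V$ at $t_1=\dots=t_n=1$. The integral closure $A'$ of $A$ in $\cO(V)$ embeds in $A''$, so it is finite \'etale over $A$. The generic fibre of $V\to\Spec A'$ is geometrically connected, and $V''=V\times_{A'}A''$ has an $A''$-point above $1$. Since the characteristic is zero, the generic fibre of $V''$ is dominated by that of the Kummer cover $\T_{A''}$, for some $m$. By normality we get a finite surjection $\T_{A''}\to V''$.

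Thus the smooth morphism $V\to\Spec A'$ has geometrically integral fibres. As $A'$ is factorial, $\Pic V$ equals the Picard group of the generic fibre. That fibre is geometrically a quotient of $\T$. The translation action of $\T$ on it descends, being the unique lift of the action $t_i\mapsto s_i^mt_i$. The generic fibre is therefore a torsor under a split torus, and its Picard group vanishes.

It follows that $H^1(R,P)=0$ for every quasi-trivial torus $P$. Since $R$ is normal, $M$ is isotrivial. By \cite[prop.~1.3]{CTS2} there is an exact sequence $1\to M\to S\to P\to1$ and, if $M$ is a torus, one of the form $1\to S\to P\to M\to1$. Here $S$ denotes a flasque torus and $P$ a quasi-trivial one. They embed $H^2(R,M)$, respectively $H^1(R,M)$, in $H^2(R,S)$. This group embeds in $H^2(K,S)$ because $R$ is regular \cite[th.~2.2]{CTS2}.
\end{proof}

\begin{lemma}\label{orbits}
Let an admissible $A$-group $H$ act on a smooth affine $A$-scheme $Y$, with open orbits in all geometric fibres. Assume that the geometric generic fibre is one orbit, and that the image of $Y$ contains all primes of height one. Then every geometric fibre consists of exactly one orbit.
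\end{lemma}

\begin{proof}
An invariant function lies in $k$ and is regular in codimension one, so $\cO(Y)^H=A$. The group $H$ is geometrically reductive. Hence $Y\to\Spec A$ is surjective, and the closures of two orbits in a geometric fibre meet \cite[th.~5.3.1, 9.1.4, 9.7.6]{Al}. Since all orbits are open, they are also closed.
\end{proof}

\begin{proposition}\label{equivP}
Assume {\rm (P)}. Let a finite diagonalizable group $D$ act on an admissible $A$-group $G$.

\smallskip\noindent
{\rm (1)} Equivariant torsors over $A$ which are isomorphic over $k$ are isomorphic.

\smallskip\noindent
{\rm (2)} Every unramified equivariant torsor over $k$ extends to $A$.
\end{proposition}

\begin{proof}
(1) By twisting, we must show that $X^D(A)\neq\emptyset$ if there is a point $x\in X^D(k)$. Let $H=(G^D)^0$, and let $Y$ be the connected component of $X^D$ containing $x$. Then $Y_k=xH_k$. By Lemma~\ref{cartan} the image of $Y$ contains all primes of height one. So $Y$ is an $H$-torsor by Lemma~\ref{orbits}, and it is trivial by (P).

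\smallskip
(2) Let $Z$ be the affine $A$-scheme of equivariant structures on the trivial torsor, that is, of $1$-cocycles $D\to G$. It is smooth because $H^2(D,-)=0$, and the action map $G\times Z\to Z\times Z$ is smooth by \S\ref{term}(a). The stack of equivariant torsors is $[Z/G]$.

The given torsor $X$ determines a geometric orbit, which is an open and closed subscheme of $Z_k$. Its closure $Y$ is a union of components of $Z$. Since $X$ is unramified, Lemma~\ref{orbits} applies to $Y$. Thus $\cM=[Y/G]$ is a gerbe over $A$, and $X$ is an unramified object of $\cM(k)$. The automorphism groups of $\cM$ are admissible, by the remark after Lemma~\ref{cartan}. We now apply the usual d\'evissage of gerbes \cite[ch.~IV]{Gir}.

Dividing the automorphism groups by their identity components gives $\cM\to\cM_1$, where $\cM_1$ is \'etale locally the classifying stack of a finite group. By Zariski--Nagata purity the image of $X$ extends uniquely to a section of $\cM_1$. Let $\cM'$ be the fibre of $\cM$ over this section. It is a gerbe with reductive automorphism groups, and $X$ lifts to an unramified object of $\cM'(k)$.

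Dividing by the centres gives $\cM'\to\cM_2$, where $\cM_2$ has adjoint automorphism groups. Their Dynkin schemes descend to $A$, and $\cM_2$ is the classifying stack of the corresponding quasi-split adjoint group. By (P), the image of $X$ extends to a section of $\cM_2$. The fibre of $\cM'$ over it is a gerbe banded by a group of multiplicative type. It is neutral over $k$, hence neutral by Lemma~\ref{mult} with $n=0$. Therefore $\cM'$ is the classifying stack of a reductive $A$-group. Applying (P) to this group, we see that $X$ extends to $A$.
\end{proof}

\begin{proposition}\label{unique}
Assume {\rm (P)}. A loop torsor $L(X)$ under $\GG=L(G)$ which is trivial over $K$ is trivial.
\end{proposition}

\begin{proof}
We use induction on $\dim G$. Theorem~\ref{global}\,(1) over $k$ provides an equivariant map $g:\T_k\to X_k$. Its image in $X/G^0$ is a $\bmu$-fixed $k$-point, which extends to a fixed $A$-point. Passing to the fibre over this point, we may assume that $G$ is reductive.

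\smallskip\noindent
{\it Case 1: $\GG_K$ has no proper parabolic subgroup.}
Define $\gamma:\T_k\times\T_k\to G_k$ by $g(us)=g(u)\gamma(u,s)$. It is equivariant in $u$, so it defines an element of $\GG(K[s_1^{\pm1},\dots,s_n^{\pm1}])$, equal to $1$ at $s=1$. The adjoint group of $\GG_K$ is anisotropic. By Lemma~\ref{cartan}, every morphism from $\mathbf G_{m,K}$ to it extends to $\mathbf P^1_K$, and hence is constant. As one-parameter subgroups are dense in a split torus, $\gamma$ is central.

So $\gamma$ maps to the radical of $G_k$. A morphism of tori preserving the identity is a homomorphism. Hence $\gamma(u,s)=\phi(s)$ for a homomorphism $\phi$, whose values are fixed by $\bmu$. Since $A$ is normal, $\phi$ extends to $\T\to G^{\bmu}$. Let $X_\phi$ be the trivial torsor with the action $\zeta*h=\phi(\zeta)\zeta(h)$. We have $\zeta(g(1))=g(1)\phi(\zeta)$, so $X$ and $X_\phi$ are isomorphic over $k$. By Proposition~\ref{equivP}\,(1) they are isomorphic. Finally, $\phi$ is a section of $L(X_\phi)$.

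\smallskip\noindent
{\it Case 2: $\GG_K$ has a proper parabolic subgroup.}
We recall two facts, as in \cite[\S7]{GP}. First, an equivariant rational map from $\T_k$ to a projective $k$-scheme yields a $\bmu$-fixed $k$-point: specialize successively at $u_n=0,\dots,u_1=0$. Second, a $\bmu$-stable parabolic subgroup over $k$ has a $\bmu$-stable Levi subgroup. Indeed, the Levi subgroups form an equivariant torsor under the unipotent radical, which is filtered by representations of $\bmu$.

Thus $G_k$ has a proper $\bmu$-stable parabolic subgroup $Q$, with a stable Levi subgroup $M_k$. The sum $\lambda$ of the coroots of the roots in the unipotent radical of $Q$ depends only on $(Q,M_k)$. So it is a $k$-cocharacter of $H=(G^{\bmu})^0$. For large $N$, the group $M_k$ is the connected centralizer of $\lambda(\mu_N)$ in $G_k$.

Through $\lambda$, the trivial $H_k$-torsor becomes $\mu_N$-equivariant, and its loop torsor in one variable is trivial. By Lemma~\ref{good} and Proposition~\ref{equivP}\,(2) this equivariant torsor extends to $A$. The torsor underlying the extension is trivial by (P). After conjugating $(Q,M_k,\lambda)$ by an element of $H(k)$, we may therefore assume that $\lambda|_{\mu_N}$ extends to $\mu_N\to H$. The connected centralizer of this homomorphism in $G$ is a $\bmu$-stable reductive subgroup $M$ with generic fibre $M_k$.

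The two facts, applied to $\T_k\to X_k/Q$ and to the resulting parabolic subgroup of $\Aut(X_k)$, show that $X_k$ is induced from an equivariant $M_k$-torsor $Y$. Now $L(M)_K$ is a Levi subgroup of a parabolic subgroup of $\GG_K$. Hence $H^1(K,L(M))\to H^1(K,\GG)$ is injective \cite[XXVI.5.10]{SGA3}, and $L(Y)_K$ is trivial. By Lemma~\ref{good} and Proposition~\ref{equivP}, $Y$ extends to an equivariant $M$-torsor over $A$ which induces $X$. Its loop torsor is trivial by induction, and so is $L(X)$.
\end{proof}

\subsection{Proof of Theorem~\ref{regular}}\label{end}
Reductive $A$-groups have maximal tori, so (P$'$) for $n=0$ implies (P). Assume (P).

\smallskip\noindent
{\it Loop groups.} Let $\GG=L(G)$. The map
\begin{equation}\label{loopbij}
H^1_{loop}(R,\GG)\longrightarrow H^1(K,\GG)_{unr}
\end{equation}
is surjective by Theorem~\ref{normal} and Proposition~\ref{equivP}\,(2). It is injective by Proposition~\ref{unique} and twisting. Loop torsors are toral, by Lemma~\ref{tori} applied to the groups $({}^XG)^0$.

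Conversely, let $E$ be toral. Let $N$ be the normalizer of a $\bmu$-stable maximal torus of $G$. It is admissible, and $E$ reduces to an $L(N)$-torsor $E'$. By \eqref{loopbij} for $N$, there is a loop $L(N)$-torsor $E''$ such that $\Isom(E'',E')$ has a $K$-point. The quotient of this scheme by the torus $\Aut(E'')^0$ is finite \'etale, so the image of the point extends to $R$. Thus $\Isom(E'',E')$ reduces to a generically trivial torsor under a torus, which is trivial by Lemma~\ref{mult}. Hence $E'$ and $E$ are loop torsors.

\smallskip\noindent
{\it Reductive groups.} We show that every reductive $R$-group $\GG$ is of the form ${}^E\GG'$, where $\GG'$ is a loop group and $E$ is a $\GG'$-torsor. This suffices, since torsion bijections preserve toral classes and unramified classes.

Let $G_s$ be the split $A$-group of the same type as $\GG$. A pinning gives $\Aut(G_s)=G_s^{ad}\rtimes\Out(G_s)$. As $R$ is normal and noetherian, every $\Out(G_s)$-torsor reduces to a finite subgroup. So $\GG$ is the twist of $G_s$ by a torsor $P$ under an admissible group $J=G_s^{ad}\rtimes\Gamma$, with $\Gamma$ finite. By \eqref{loopbij} there is a loop $J$-torsor $P'$ with $P'_K\cong P_K$. Then $\GG'={}^{P'}G_s$ is a loop group. As above, $\Isom(P',P)$ reduces to a generically trivial torsor under $(\GG')^{ad}$. By Lemma~\ref{mult} for the centre of $\GG'$, this torsor lifts to a $\GG'$-torsor $E$, and $\GG\cong{}^E\GG'$.

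\smallskip
For the last assertion of the theorem, the surjectivity in (P) is Lemma~\ref{extend}. The injectivity is Liu's theorem \cite{L}: generically trivial torsors under reductive groups are trivial over a noetherian semilocal ring which is flat and geometrically regular over a Dedekind ring. For rings containing $\mathbb Q$ this is due to Fedorov and Panin \cite{FP}. \qed

\subsection{Proof of Theorem~\ref{main}}
Generically trivial torsors under reductive groups over a semilocal Dedekind domain are trivial, by the theorem of Nisnevich and Guo \cite{Gu}. Together with Lemma~\ref{extend} this gives (P). So \S\ref{end} provides the first bijection, and the equality of toral and loop classes in case (ii). The second bijection is Theorem~\ref{global}\,(2) in case (ii). Case (i) follows by twisting, since $\GG\cong{}^E\GG'$ with $\GG'$ a loop group. \qed

\section{Applications}\label{sec_appl}

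\subsection{Decomposition of the set of all torsors}
The following extends \cite[th.~1.1]{CGP3}, and is deduced in the same way.

\begin{corollary}
Let $A$ be a regular semilocal domain of characteristic zero and dimension $\le2$, flat and geometrically regular over a Dedekind domain. For $\GG$ as in Theorem~\ref{main}, the torsion bijections induce a bijection
$$\bigsqcup_{[E]\in H^1_{toral}(R_n,\GG)}H^1_{Zar}(R_n,{}^E\GG)\xrightarrow{\ \sim\ }H^1(R_n,\GG).$$
\end{corollary}

\begin{proof}
By Theorem~\ref{regular}, a torsor $E'$ is generically isomorphic to a unique toral torsor $E$. Then $\Isom(E,E')$ reduces to a generically trivial torsor under $({}^E\GG)^0$. This torsor is Zariski locally trivial by \cite{L}. Conversely, Zariski locally isomorphic torsors are generically isomorphic.
\end{proof}

\subsection{Rings of integers}
The uniform bound in Proposition~\ref{surj} has an arithmetic consequence.

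\begin{corollary}
Let $A$ be the ring of $S$-integers of a number field, with $S$ finite, and let $\GG=L(G)$ be a loop group. Then $H^1(\Lambda_n,\GG)$ and $H^1(K_n,\GG)_{unr}$ are finite.
\end{corollary}

\begin{proof}
Put $D=\mu_{c(G)m}^n$. By Proposition~\ref{surj} and Theorem~\ref{global}, it suffices to show that there are finitely many $D$-equivariant $G$-torsors over $A$. There are finitely many over $\bar k$, since the orbits in the scheme of cocycles are open (see the proof of Proposition~\ref{equivP}). Suppose that $X$ and $X'$ are isomorphic over $\bar k$. The smooth scheme $\Isom(X,X')^D$ then surjects onto $\Spec A$, by Lemma~\ref{cartan} applied over finite extensions of the completions of $A$. So it is a torsor under the smooth affine group $\Aut(X)^D$, and it determines $X'$. Such a group has finitely many torsors over $A$ \cite[prop.~5.1]{GMB}.
\end{proof}

Take for $G$ the automorphism group of a split semisimple group. We find that only finitely many semisimple $K_n$-groups of a given type have good reduction along all divisors of $\Spec R_n$. This is the case, for this particular model of $K_n$, of the finiteness conjecture of Chernousov, Rapinchuk and Rapinchuk (see \cite{RR}).

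\subsection{The case of orthogonal groups}
The split orthogonal group of even rank is admissible over $\Z$. An equivariant torsor is a nonsingular quadratic module $(M,q)$ with a $(\Z/m\Z)^n$-grading, such that $M_\chi\perp M_\psi$ for $\chi+\psi\ne0$ and $q(M_\chi)=0$ for $2\chi\ne0$. The summands $M_\chi\oplus M_{-\chi}$ with $2\chi\neq0$ contribute constant hyperbolic forms to the loop torsor. Hence, by Theorem~\ref{global}, over a Dedekind domain $A$ of characteristic zero every nonsingular quadratic $\Lambda_n$-form of even rank is isometric to
$$\bigoplus_{I\subseteq\{1,\dots,n\}}\Bigl\langle\prod_{i\in I}t_i\Bigr\rangle\otimes q_I ,$$
where the $q_I$ are nonsingular forms over $A$. Here $2$ need not be invertible. For $A=\Z$ the $q_I$ are even unimodular lattices.

\subsection{Failure of acyclicity in dimension two}\label{counter}
The following example is close to Fedorov's counterexamples to a conjecture of Nisnevich \cite{Fe}. Let $A=\R[[x,y]]$ and $n=1$. Let $G=\GL_1(\mathbb H)$, where $\mathbb H$ is the algebra of Hamilton quaternions.

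Every $G$-torsor over $A$ is trivial. Since $\mathbb H\otimes A$ has no nontrivial idempotents, every homomorphism $\mu_m\to G_A$ is central, and so extends to $\Gm$. Thus $H^1_{loop}(R_1,G)=1$. By \S\ref{end}, also $H^1_{toral}(R_1,G)=1$.

On the other hand, Ojanguren and Sridharan \cite{OS} constructed a non-free projective module of rank one over $\mathbb H[v,w]$, that is, a nontrivial $G$-torsor $E$ over $\R[v,w]$. Consider the maps
$$\R[v,w]\longrightarrow A((t))\longrightarrow\R[v,w]((t)),$$
given by $(v,w)\mapsto(x/t,y/t)$ and $(x,y)\mapsto(vt,wt)$. Their composite is the inclusion. By Proposition~\ref{laurent}, $E$ remains nontrivial over $A((t))$. So neither Theorem~\ref{global}\,(2) nor the second bijection of Theorem~\ref{main} extends to regular local rings of dimension two.

\end{document}
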